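\documentclass[prd,aps,amssymb,amsmath]{revtex4}

\begin{document}

\title{Gauge invariant beta functions of the Yang-Mills coupling and theta angle beyond one instanton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the non-perturbative running of the coupling constant and of the theta angle in $SU(N)$ Yang-Mills theory. Both are defined by the response of the partition function to a boundary field on hyperbolic space, which is gauge invariant and infrared finite. We derive a semiclassical sum rule that fixes their $k$-instanton renormalization in terms of the vacuum energy, for every $k$. We then evaluate the one- and two-instanton terms of both beta functions at leading order in weak coupling, with no cutoff on the instanton size and no free constant. The flow is not holomorphic and does not have the logarithmic form proposed by Jora and Nasri.
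\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory renormalizes the coupling constant of a Yang-Mills theory but leaves the theta angle unchanged. Instantons renormalize both. It is convenient to write
\begin{equation}
s=\frac{8\pi^2}{g^2},\qquad t=s+i\theta,\qquad \bar t=s-i\theta,\qquad b=\frac{11N}{3},\qquad D=N^2-1 .
\end{equation}
Callan, Dashen and Gross \cite{CDG} found the effect on $g$ by treating small instantons as color dipoles. Knizhnik and Morozov \cite{KM} obtained the flow of both parameters (see also \cite{LL}). Between two nearby cutoffs $\mu'<\mu$ it reads
\begin{equation}
t(\mu')=t(\mu)-\left[b+32\pi^2 d(\mu)\,e^{i\theta}\right]\ln\frac{\mu}{\mu'},
\label{km}
\end{equation}
where $d(\mu)$ is proportional to the density of instantons of size $1/\mu$. This is a one-instanton result for cutoff dependent parameters, and its integral over sizes diverges in the infrared. The running of $\theta$ was later studied with the functional renormalization group \cite{Reuter} and on the lattice \cite{NS}. Jora and Nasri \cite{JN} proposed an expression for all instanton orders,
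\begin{equation}
t(\mu')=t(\mu)+\ln\left[c+z\,e^{-t(\mu)}\right],\qquad c=(\mu'/\mu)^b ,
\label{jn}
\end{equation}
in which the constant $z$ is undetermined.

Non-perturbative coefficients have a definite value only once the running parameters are tied to observables. We use the response to a boundary field, as in the Schr\"odinger functional \cite{LNWW} and in the work of Pruisken and Burmistrov on sigma models \cite{PB}. Curvature has long been used as an infrared regulator for instantons. L\"uscher computed the topological susceptibility on a sphere \cite{Luscher}, and Callan and Wilczek \cite{CW} argued that on hyperbolic space the instanton gas is truly dilute at weak coupling. We adopt their setting. The boundary response there was computed to one loop in \cite{CDDS}. Recent work has considered the theta term and the absence of smooth instanton saddles \cite{HRSS,Tekin}.

In this paper we obtain the instanton contributions to that response. The main results are a sum rule for every instanton number, Eq. (\ref{sumrule}), and the beta functions through two instantons, Eq. (\ref{beta}). To our knowledge neither has been given before. The derivations are semiclassical, at the usual level of rigor of instanton calculus.

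Section II defines the running parameters and derives the weight of a topological sector. Section III contains the sum rule and the leading one- and two-instanton coefficients. In Section IV we compute the smaller holomorphic coefficient and assemble the beta functions. Section V gives the conclusions.

\section{The set-up}

We represent hyperbolic space of radius $L$ by the unit ball with metric $4L^2dx^2/(1-x^2)^2$. Its volume element in units of $L$ is $dv=16\,d^4x/(1-x^2)^4$. From now on $g$ is the $\overline{\rm MS}$ coupling at the scale $1/L$, and it is small. For antisymmetric tensors we write
\begin{equation}
X\cdot Y=X^a_{\mu\nu}Y^a_{\mu\nu},\qquad (X,Y)=\int_{|x|<1}d^4x\,X\cdot Y,\qquad X^\pm=\tfrac12(X\pm\tilde X).
\end{equation}
The product $(X,Y)$ is conformally invariant. The action is
\begin{equation}
S=\frac{t\|F^+\|^2+\bar t\|F^-\|^2}{32\pi^2}=t\,Q+\frac{s}{16\pi^2}\|F^-\|^2 ,
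\label{action}
\end{equation}
where $Q$ is the topological charge.

Let $Z[a]=\sum_kZ_k[a]$ be the integral over gauge fields whose tangential components equal $a$ on the boundary. In the sector $k$ one has $Q=k+Q[a]$, where $Q[a]$ is the Chern-Simons number of $a$. Take $a_\mu=-\frac12e_{\mu\nu}x_\nu$, with $e$ a constant tensor along one color direction. We define the running parameters $t_L=s_L+i\theta_L$ and $s_L=8\pi^2/g_L^2$ by
\begin{equation}
-\ln\frac{Z[a]}{Z[0]}=\frac{t_L\|e^+\|^2+\bar t_L\|e^-\|^2}{32\pi^2}+O(e^3).
\label{def}
\end{equation}
Rotational and color symmetry allow no other quadratic term. A reflection shows that the two coefficients are complex conjugates. In terms of the boundary current, $2/(\pi^2g_L^2)$ is the coefficient $C_J$ of its two-point function \cite{CDDS}. The angle $\theta_L$ is its Chern-Simons contact term, which is physical modulo $2\pi$ \cite{Closset}.

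We expand $t_L$, and the $\theta$ dependent part of the vacuum energy density ${\cal E}$, in Fourier series:
\begin{eqnarray}
t_L&=&s_0(s)+i\theta-\sum_{k\geq1}\left[\alpha_k\,e^{ik\theta}+\tilde\alpha_k\,e^{-ik\theta}\right],
\label{fourier}\\
-L^4{\cal E}&=&2\sum_{k\geq1}P_k\cos k\theta .
\end{eqnarray}
All coefficients are real. The whole perturbative series is contained in $s_0=s+{\rm const}+O(1/s)$, so it cannot mask the other terms. The $k$-th harmonics start at order $e^{-ks}$, and additional instanton-anti-instanton pairs change them at relative order $e^{-2s}$. It is therefore enough to keep the sectors $k\geq0$. They give $\alpha_k$ through $\bar t_L$ and $\tilde\alpha_k$ through $t_L$. We call the $\tilde\alpha_k$ holomorphic, since they correct $t$ by powers of $e^{-t}$.

Consider a sector $k>0$ with a weak source. By Eq. (\ref{action}) the important backgrounds have $\|F^-\|=O(g)$. A smooth self-dual field on the ball whose tangential curvature vanishes on the boundary is flat \cite{Tekin}. The charge must therefore concentrate, as $g\to0$, in small lumps that are close to flat space multi-instantons. These are constrained instantons \cite{Affleck}. Outside the lumps the field is weak and may be linearized.

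To find the action, let ${\cal H}$ be the space of square integrable anti-self-dual tensors $\Phi^a_{\mu\nu}$ with $\partial_\mu\Phi^a_{\mu\nu}=0$. Their components are harmonic, so for constant $e$
\begin{equation}
(\Phi,e)=\frac{\pi^2}{2}\,\Phi(0)\cdot e .
\label{mean}
\end{equation}
Integration by parts outside the lumps gives, for every $\Phi\in{\cal H}$,
\begin{equation}
(\Phi,F^-)=2\oint_{|x|=1}n_\mu\Phi^a_{\mu\nu}a^a_\nu-2\sum_{\rm lumps}\oint n_\mu\Phi^a_{\mu\nu}A^a_\nu\equiv(\Phi,e^-)+(\Phi,\Psi).
\label{proj}
\end{equation}
The last integrals are taken over small spheres, on which $A$ is the decaying tail of the lump in singular gauge. They define an element $\Psi\in{\cal H}$ that depends only on the collective coordinates.

Thus the projection of $F^-$ on ${\cal H}$ is fixed. The orthogonal complement of ${\cal H}$ is spanned by the variations of $F^-$ at fixed boundary data, so the rest of $F^-$ can be relaxed to zero. The minimum of the action is reached at $F^-=e^-+\Psi$. At leading semiclassical order we obtain
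\begin{equation}
\frac{Z_k[a]}{Z_0[a]}=w^k\int d\mu_k\,\exp\Big\{-\frac{\lambda}{16\pi^2}\big[\|\Psi\|^2+2(e^-,\Psi)\big]\Big\},\qquad w=s^{2N}e^{-t},\quad\lambda=s .
\label{gas}
\end{equation}
Here $w^kd\mu_k$ is the one-loop measure of the lumps. Each of their $4Nk$ zero modes supplies a factor $s^{1/2}$, so $d\mu_k$ does not depend on $g$. We will need to vary $\lambda$ independently of $w$.

For a single instanton of proper size $\rho L$ the measure is \cite{tHooft,Bernard,RS}
\begin{equation}
d\mu_1=C_N\,\rho^{b-5}d\rho\,dv\,dR,\qquad C_N=\frac{2e^{5/6}\,e^{-1.511374N}}{\pi^2(N-1)!\,(N-2)!}.
\label{measure}
\end{equation}
The orientation is $R^{ai}={\rm tr}(T^aU\sigma^iU^\dagger)$, with $U\in SU(N)$ and the Pauli matrices in the upper $2\times2$ block. The measure $dR$ is normalized to one.

At the origin the coordinate size is $\rho/2$, and the tail is $A^a_\mu=\frac12\rho^2R^{ai}\bar\eta^i_{\mu\nu}x_\nu/x^4$. Eqs. (\ref{mean}) and (\ref{proj}) then give a constant $\Psi$:
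\begin{equation}
\Psi=\rho^2R\bar\eta,\qquad \frac{s}{16\pi^2}\|\Psi\|^2=\frac38\,s\rho^4\equiv\xi^2 .
\label{one}
\end{equation}
The source term in Eq. (\ref{gas}) is the dipole coupling of \cite{CDG}. For one $SU(2)$ instanton in a ball, the corresponding reduction of the classical Dirichlet problem was established by Isobe and Marini \cite{IM}.

An isometry that moves the origin to radius $|y|$ has derivative $(1-y^2)$ times a rotation there. An instanton at $y$ therefore has the same action and produces at the origin
\begin{equation}
\Psi(0)=u\,\rho^2R\bar\eta,\qquad u=(1-y^2)^2 ,
\label{moved}
\end{equation}
where the rotation has been absorbed in $R$. At large geodesic distance $\ell$, in units of $L$, one has $u\sim e^{-2\ell}$.

We now estimate the accuracy of Eq. (\ref{gas}). Eq. (\ref{one}) restricts a single instanton to $\rho^2=O(g)$. The same restriction holds for $k\leq3$, because the dipole moments cannot cancel. Indeed, in the ADHM description \cite{DHKM} the dipole moment of a lump, or of several coincident lumps, is $\sum_{j=1}^kW_j\sigma^iW_j^\dagger$, where the $W_j$ are $N\times2$ matrices. If it vanished, the $2N\times2N$ matrix $\sum_j|W_j\rangle\langle W_j|$ would have the form $X\otimes1_2$. Its rank is at most $k$, so $X$ would have rank at most one. The lump would then be abelian, which is impossible.

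Each small instanton acts on long wavelength fields through a local vertex \cite{CDG,SVZ}, and these fields are of order $g$. Consider a term in the exponent of the vertex with $l$ loops, $p$ field strengths and dimension $\Delta\geq2p$. It is of order $g^{2l-2+p+\Delta/2}$. The dimension is even, by the symmetry $x\to-x$ of the instanton. Curvature terms with $l=p=0$ are absent by Weyl invariance. The only terms of order one are thus the dipole coupling and the one-loop measure, both of which we have kept.

The remaining terms, and the cubic gluon vertex, are $O(g)$. The running of the prefactors gives $O(g^2\ln g)$. Nonlinear effects between two instantons at a small distance $\ell$ are $O(\rho^2/\ell^2)$, which integrates to $O(g)$. The region where they overlap has volume $O(g^2)$. Hence for $k\leq3$ the relative error in Eq. (\ref{gas}) is $O(g)$, up to logarithms. This error is understood in the explicit coefficients below.

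\section{Instanton corrections to the coupling constant and to the theta angle}

We first treat all $k$ together. Regard $\Xi=\sum_{k\geq0}Z_k/Z_0$ as a formal power series in $w$, and denote averages in this ensemble at $e=0$ by brackets.

The connected integrals in $\ln\Xi$ converge at small sizes because $b>4$. At large distance two groups of lumps interact through $(\Psi_1,\Psi_2)\sim e^{-2\ell}$. A single such exchange vanishes when the color orientation of one group is averaged. The connected integrand therefore falls as $e^{-4\ell}$, which overcomes the growth $e^{3\ell}$ of the volume.

Take $e$ anti-self-dual. By Eq. (\ref{mean}) the source term in Eq. (\ref{gas}) is $-(s/16)\,e\cdot\Psi(0)$. The tensor $\Psi(0)$ has zero mean, and its covariance is isotropic in its $3D$ components. Therefore
\begin{equation}
\ln\frac{\Xi[e]}{\Xi[0]}=\frac{s^2}{512}\,\frac{e\cdot e}{3D}\,\langle\Psi(0)\cdot\Psi(0)\rangle+O(e^3).
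\end{equation}
Since $\|e\|^2/32\pi^2=e\cdot e/64$, comparison with Eqs. (\ref{def}) and (\ref{fourier}) gives
\begin{equation}
\sum_{k\geq1}\alpha_ke^{-ik\theta}=\frac{s^2}{24D}\,\langle\Psi(0)\cdot\Psi(0)\rangle .
\label{response}
\end{equation}

The same average can be found from the vacuum energy. The quantity $\sum_kP_ke^{-ik\theta}$ is $\ln\Xi[0]$ per unit volume, that is, a sum of connected integrals modulo isometries. Differentiation with respect to $\lambda$ inserts $-\|\Psi\|^2/16\pi^2$, which is an integral over one more point. We may use the isometries to hold this point at the origin instead of fixing the position of the cluster. At the origin $d^4x=dv/16$, so
\begin{equation}
\frac{\partial}{\partial\lambda}\sum_{k\geq1}P_ke^{-ik\theta}\Big|_w=-\frac{1}{256\pi^2}\,\langle\Psi(0)\cdot\Psi(0)\rangle .
\label{virial}
\end{equation}
Now $P_k$ equals $(s^{2N}e^{-s})^k$ times a function of $\lambda=s$. Eliminating the average between Eqs. (\ref{response}) and (\ref{virial}), we find
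\begin{equation}
\alpha_k=-\frac{32\pi^2s^2}{3(N^2-1)}\left[\frac{d}{ds}+k-\frac{2Nk}{s}\right]P_k ,\qquad k=1,2,3,\ldots
\label{sumrule}
\end{equation}
A self-dual source does not appear in Eq. (\ref{gas}), so the $\tilde\alpha_k$ vanish at this order. The sum rule (\ref{sumrule}) thus gives the leading semiclassical renormalization of both $g$ and $\theta$ at every instanton number. Its derivation uses neither the explicit multi-instanton measure nor a dilute gas approximation.

For $k\leq3$ the lumps are separate instantons, and each size integral scales as $\lambda^{-\nu}$. The sum rule becomes
\begin{equation}
\alpha_k=k\,K\,s\,P_k,\qquad \nu=\frac{b-4}{4},\qquad K=\frac{32\pi^2\nu}{3(N^2-1)} .
\label{low}
\end{equation}
For $k=1$, Eqs. (\ref{measure}) and (\ref{one}) give
\begin{equation}
P_1=\zeta(s)\equiv\frac{C_N\Gamma(\nu)}{4}\left(\frac{8}{3s}\right)^{\nu}s^{2N}e^{-s},\qquad \alpha_1=Ks\,\zeta .
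\label{alpha1}
\end{equation}
For example, $\alpha_1\simeq0.42\,s^{25/6}e^{-s}$ for $SU(2)$ and $\alpha_1\simeq0.074\,s^{21/4}e^{-s}$ for $SU(3)$.

As a check, consider sizes with $\xi\ll1$, which do not feel the boundary. Their contribution to Eq. (\ref{response}) is
\begin{equation}
d\alpha_1=\frac{4\pi^2s^2}{D}\,C_Ns^{2N}e^{-s}\rho^{b}\,\frac{d\rho}{\rho}.
\label{shell}
\end{equation}
This is the polarizability of a gas of dipoles. It enters $t_L$ with the sign and the phase found in Eq. (\ref{km}).

The one-instanton result also carries over to flat space. Use the definition (\ref{def}) in a flat ball of radius $2L$. The classical problem is unchanged, but the proper size of an instanton at $y$ is smaller by a factor $1-y^2$. The measure therefore acquires a factor $(1-y^2)^b$. In Eq. (\ref{response}) positions are weighted by $u^2dv=16\,d^4y$, so averaging this factor over the ball gives
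\begin{equation}
\alpha_1^{\rm flat}=\frac{2}{(b+1)(b+2)}\,Ks\,\zeta .
\label{flat}
\end{equation}

We return to hyperbolic space and take $k=2$. Put one instanton at the origin and the other at $y$. Eqs. (\ref{mean}), (\ref{one}) and (\ref{moved}) give
\begin{equation}
\frac{s}{16\pi^2}\|\Psi_1+\Psi_2\|^2=\xi_1^2+\xi_2^2+2u\,\omega\,\xi_1\xi_2,\qquad
\omega=\frac13R_1^{ai}R_2^{ai}=\frac{2|{\rm tr}M|^2-{\rm tr}MM^\dagger}{6}.
\end{equation}
Here $M$ is the upper $2\times2$ block of $U_1^\dagger U_2$, and $-\frac13\leq\omega\leq1$. The connected part is $P_2=B\zeta^2$, with
\begin{equation}
B=\frac12\int dv\,\big\langle e^{-2u\omega\xi_1\xi_2}-1\big\rangle_0 .
\end{equation}
The average is over orientations and over each $\xi_j$, with weight $\xi^{2\nu-1}e^{-\xi^2}d\xi$.

We expand the exponential. The linear term vanishes because $\langle\omega\rangle_0=0$. For the others we use
\begin{equation}
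\langle\xi^m\rangle_0=\frac{\Gamma(\nu+m/2)}{\Gamma(\nu)},\qquad \int dv\,u^m=\frac{16\pi^2}{(2m-2)(2m-3)} .
\end{equation}
Together with Eq. (\ref{low}) this yields
\begin{equation}
\alpha_2=2BKs\,\zeta^2,\qquad
B=8\pi^2\sum_{m\geq2}\frac{(-2)^m\,\langle\omega^m\rangle_0}{m!\,(2m-2)(2m-3)}\left[\frac{\Gamma(\nu+m/2)}{\Gamma(\nu)}\right]^2 .
\label{alpha2}
\end{equation}
The value $\omega=1$ is a nondegenerate maximum on the $(4N-5)$ dimensional space of orientations. Hence $\langle|\omega|^m\rangle_0=O(m^{5/2-2N})$. The terms of the series are then $O(m^{-3-N/6})$, and it converges absolutely.

The moments of $\omega$ are finite sums. For Young diagrams $\sigma\subset\kappa$ with at most two rows, let $f_\sigma$ and $f_{\kappa/\sigma}$ count standard tableaux. Let $\chi_\kappa$ be the character and $d_\kappa(n)$ the dimension for $U(n)$. Averaging over $M\to VM$ with $V\in U(2)$ replaces $|{\rm tr}M|^{2j}$ by $\sum_{|\sigma|=j}f_\sigma^2\chi_\sigma(MM^\dagger)/d_\sigma(2)$. Each further factor ${\rm tr}MM^\dagger$ adds a box, and $\langle\chi_\kappa(MM^\dagger)\rangle_0=d_\kappa(2)^2/d_\kappa(N)$. Therefore
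\begin{equation}
\langle(6\omega)^m\rangle_0=\sum_{j=0}^m\binom mj2^j(-1)^{m-j}\sum_{|\sigma|=j,\;|\kappa|=m}\frac{f_\sigma^2f_{\kappa/\sigma}}{d_\sigma(2)}\,\frac{d_\kappa(2)^2}{d_\kappa(N)} .
\end{equation}
For $m=2,\ldots,6$ this gives
\begin{eqnarray}
SU(2):&&\langle(3\omega)^m\rangle_0=1,\ 1,\ 3,\ 6,\ 15,\nonumber\\
SU(3):&&\langle(6\omega)^m\rangle_0=\tfrac32,\ 2,\ \tfrac{133}{15},\ \tfrac{80}{3},\ \tfrac{2929}{28}.
\end{eqnarray}
The partial sums of the alternating series for $B$ through $m=5$ and $m=6$ are $5.83$ and $5.86$ for $SU(2)$. For $SU(3)$ they are $9.62$ and $9.68$.

\section{The holomorphic correction and the beta functions}

A beta function must be written in terms of the running parameters. In replacing $e^{-t}$ by $e^{-t_L}$ one meets the product $\alpha_1\tilde\alpha_1$, which turns out to be as large as $\alpha_2$. We therefore need $\tilde\alpha_1$, although it vanishes at the order of Eq. (\ref{gas}).

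Take an abelian self-dual background, with potential $a_\mu$ and field strength $h$. Let it be small but independent of $g$. It is an exact solution with $F^-=0$, so the argument leading to Eq. (\ref{gas}) applies with $\partial_\mu$ replaced by the covariant derivative in the definition of ${\cal H}$. The one-loop measure of a small instanton changes only at relative order $\rho^2=O(g)$.

For an instanton at the origin we still have $(\Phi,\Psi)=\frac{\pi^2}{2}\rho^2R\bar\eta\cdot\Phi(0)$. Also, $\|\Psi\|^2$ is the maximum of $(\Phi,\Psi)^2/\|\Phi\|^2$ over ${\cal H}$. We must therefore find the smallest norm of a solution with given $\Phi(0)$. We will see that its square is multiplied by $1+T[h]$, with no term linear in $h$. Here $T$ is averaged over the direction of $\Phi(0)$. It follows that $\|\Psi\|^2$ is multiplied on average by $1-T$, and the size integral by $1+\nu T$.

Consider first a color component of unit charge, and write $\Phi=\phi_j\bar\eta^j$. Since $h^-=0$, its equation implies a covariant Laplace equation:
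\begin{equation}
(\partial_\mu-ia_\mu)\phi_j\,\bar\eta^j_{\mu\nu}=0,\qquad(\partial-ia)^2\phi_j=0 .
\label{cov}
\end{equation}
By rotational symmetry $T$ is diagonal in the self-dual Maxwell modes, labeled by $n=2,3,\ldots$. In the $n$-th mode, $a_\mu$ is a tangential, divergence free, harmonic polynomial of degree $n-1$. It has $SO(4)$ spins $(\frac n2,\frac n2-1)$ and multiplicity $n^2-1$. Its norm is $\|h\|^2=4\pi^2n\,\overline{a^2}$, where the bar is the mean over the unit sphere.

Expand $\phi=\phi^{(0)}+\phi^{(1)}+\phi^{(2)}+\ldots$ in powers of $a$, with $\phi^{(0)}$ a constant unit vector. Then $\phi^{(1)}$ is a harmonic polynomial of degree $n$ that solves
\begin{equation}
\partial_\mu\phi^{(1)}_j\bar\eta^j_{\mu\nu}=ia_\mu\phi^{(0)}_j\bar\eta^j_{\mu\nu}.
\label{first}
\end{equation}
The second spin $J$ of the right hand side is $\frac n2-1$ or $\frac n2$. After averaging over $\phi^{(0)}$, the projection theorem for angular momentum gives these two parts the weights $(n-2)/3n$ and $2(n+1)/3n$. On the left hand side, integration by parts gives
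\begin{equation}
\overline{|\partial_\mu\phi^{(1)}_j\bar\eta^j_{\mu\nu}|^2}=2(n+1)\,(n-2\,{\bf L}\cdot{\bf S})\,\overline{|\phi^{(1)}|^2}.
\end{equation}
Here ${\bf L}$ is the orbital spin $n/2$ and ${\bf S}$ is the spin one carried by $j$. For the two values of $J$ the factor equals $4(n+1)^2$ and $2(n+1)(n+2)$. Thus
\begin{equation}
\overline{|\phi^{(1)}|^2}=\left[\frac{n-2}{12n(n+1)^2}+\frac{1}{3n(n+2)}\right]\overline{a^2}.
\label{phi1}
\end{equation}
The spherical mean of $a\cdot\partial f$ vanishes for any $f$. The second equation in (\ref{cov}) therefore gives
\begin{equation}
2\,{\rm Re}\,\overline{\phi^{(0)*}\phi^{(2)}}=\frac{\overline{a^2}}{2n(n+1)} .
\label{phi2}
\end{equation}

This solution has the smallest norm because, to first order, it is orthogonal to every solution $\phi'$ with $\phi'(0)=0$. Indeed, $\phi'^{(0)}$ has spins $(l,l+1)$ and is orthogonal to $\phi^{(1)}$, while $\phi'^{(1)}$ has zero spherical mean by Eq. (\ref{cov}). The norm has no linear term because $\phi^{(1)}$ also has zero mean.

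Both (\ref{phi1}) and (\ref{phi2}) scale as $|x|^{2n}$, whose mean over the ball is $2/(n+2)$. Adding them we find $T=\tau_n\|h\|^2$, with
\begin{equation}
\tau_n=\frac{11n^2+26n+12}{24\pi^2n^2(n+1)^2(n+2)^2}.
\end{equation}
The trace of $T$ is a telescoping sum:
\begin{equation}
\sum_{n\geq2}(n^2-1)\tau_n=\frac{1}{96\pi^2}\sum_{n\geq2}\left[\frac{12}{(n+2)^2}-\frac{12}{n^2}+\frac{10}{n}+\frac{24}{n+1}-\frac{34}{n+2}\right]=\frac{1}{8\pi^2}.
\label{trace}
\end{equation}

We now integrate over the position of the instanton in a constant self-dual field $e$. Equivalently, we keep it at the origin and integrate $T[\gamma e]$ over isometries $\gamma$. The invariant measure $d\gamma$ is $dv$ times the normalized measure on rotations. For any self-dual Maxwell field $h$, the mean value property (\ref{mean}) gives
\begin{equation}
\int d\gamma\,(h,\gamma e)^2=\frac{\pi^4}{4}\,\frac{e\cdot e}{3}\int dv\,(1-y^2)^4\,h(y)\cdot h(y)=\frac{8\pi^2}{3}\|e\|^2\|h\|^2 .
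\end{equation}
Summing over the modes with Eq. (\ref{trace}), we get $\int d\gamma\,T[\gamma e]=\|e\|^2/3$ for unit charge. The mean squared charge in the adjoint representation is $N/D$. Thus $\ln Z$ changes by $\zeta e^{-i\theta}\,\nu N\|e\|^2/3D$, which means that
\begin{equation}
\tilde\alpha_1=KN\zeta=\frac{N}{s}\,\alpha_1 .
\label{holo}
\end{equation}

The index theorem provides an independent check. By Eq. (\ref{mean}), ${\cal H}$ has $3D/8\pi^2$ modes per unit volume, and $T$ is the relative decrease of this density. The background therefore removes
\begin{equation}
\frac{3D}{8\pi^2}\,\frac{N\|e\|^2}{3D}=4N\,Q[a]
\end{equation}
modes. This is precisely the integral of the adjoint index density.

We can now assemble the beta functions. Put $q=\zeta e^{-i\theta}$ and keep the terms with positive powers of $q$. Eqs. (\ref{alpha1}), (\ref{alpha2}) and (\ref{holo}) read
\begin{equation}
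\bar t_L=s_0-i\theta-Ks\,(q+2Bq^2+\ldots),\qquad t_L=s_0+i\theta-KNq+\ldots
\label{summary}
\end{equation}
At fixed $\theta$ one has $L\,dq/dL=bq$ to our accuracy. The instanton part of $L\,d\bar t_L/dL$ is then
\begin{equation}
-bKs\,(q+4Bq^2+\ldots).
\label{deriv}
\end{equation}
The corresponding terms of $L\,dt_L/dL$ are smaller by at least one power of $g$.

To pass to the running parameters, define $\hat s$ by $s_0(\hat s)=s_L$. It differs from $s_L$ by the one-loop constant in $C_J$, which is computed in \cite{CDDS}, and by terms $O(1/s_L)$. Set $\hat\zeta=\zeta(\hat s)$ and $\hat q=\hat\zeta e^{-i\theta_L}$. Since $ds_0/ds=1+O(s^{-2})$, Eq. (\ref{summary}) gives, to first order in $q$,
\begin{equation}
\hat s=s\left(1-\tfrac12Kq\right),\qquad \hat s+i\theta_L=t-KNq .
\end{equation}
The product $sq$ is proportional to $s^{2N+1-\nu}e^{-t}$. Hence
\begin{equation}
\hat s\hat q=sq\left[1+KNq-\tfrac12(2N+1-\nu)Kq\right]=sq\left[1-\tfrac12(1-\nu)Kq\right].
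\end{equation}
We insert this in Eq. (\ref{deriv}) and add the complex conjugate sectors. The final result is
\begin{eqnarray}
L\frac{ds_L}{dL}&=&-b-\frac{17N^2}{3s_L}-\ldots-bKs_L\left[\hat\zeta\cos\theta_L+c_2\,\hat\zeta^2\cos2\theta_L+\ldots\right],
\nonumber\\
L\frac{d\theta_L}{dL}&=&-bKs_L\left[\hat\zeta\sin\theta_L+c_2\,\hat\zeta^2\sin2\theta_L+\ldots\right],
\nonumber\\
c_2&=&4B+\tfrac12(1-\nu)K .
\label{beta}
\end{eqnarray}
The first dots stand for $\theta$ independent terms, and those in brackets for higher harmonics. The quantities $\nu$, $K$, $\zeta$ and $B$ are given in Eqs. (\ref{low}), (\ref{alpha1}) and (\ref{alpha2}). Each harmonic shown has relative error $O(g)$, up to logarithms. Numerically, $c_2\simeq26$ for $SU(2)$ and $c_2\simeq30$ for $SU(3)$.

\section{Conclusions}

Eq. (\ref{beta}) extends the Knizhnik-Morozov flow (\ref{km}) to two instantons. It does so for gauge invariant parameters, with all sizes integrated and the normalization fixed. At weak coupling $\theta_L$ is driven toward zero as $L$ grows, and the line $\theta_L=\pi$ is unstable. At any instanton number, Eq. (\ref{sumrule}) reduces the leading renormalization of both parameters to the vacuum energy.

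These parameters do not obey Eq. (\ref{jn}) for any value of $z$. That formula contains only holomorphic terms, whereas Eq. (\ref{holo}) shows that the holomorphic term is smaller than the leading one by $Ng^2/8\pi^2$. The reason is that an instanton couples at leading order to fields of the opposite duality. Replacing $e^{-t}$ by $e^{-\bar t}$ in the logarithm does not repair the formula. It would require $\alpha_2/\alpha_1^2=1/2$, while we find $\alpha_2/\alpha_1^2=2B/Ks$, which vanishes at weak coupling.

The coefficients in Eq. (\ref{beta}) belong to the definition (\ref{def}). Other definitions give other values, as the flat space result (\ref{flat}) illustrates. We have not evaluated $P_k$ for $k\geq3$. For $k\geq4$ the dipole moments can cancel, and we have not determined the size of the corrections to the sum rule. Finally, the Dirichlet boundary condition is expected to cease to exist at strong coupling \cite{ABTY,CDDS}, so our results do not decide the fate of $\theta$ in the confining regime.

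\end{document}
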